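\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{{\cal F}}
\newcommand{\R}{{\cal R}}
\newcommand{\E}{{\cal E}}
\newcommand{\A}{{\cal A}}
\newcommand{\tr}{\mathop{\rm tr}}

\begin{document}

\begin{center}
{\bf Three-field nonlinear electrodynamics gives stable and causal inflation\\ with an exit to the radiation era}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which magnetic universes can be supported by parity-invariant nonlinear electrodynamics without ghosts, gradient instabilities or superluminal photons. If any number of Abelian fields is allowed, the necessary and sufficient condition is $\rho+p>0$ and $-4/3<dp/d\rho<2/3$, and three fields always suffice. The inflation of rational nonlinear electrodynamics violates this condition except during its last $0.13$ e-folds. We construct a three-field Lagrangian with the Maxwell limit and an exact isotropic solution that starts from de Sitter spacetime, inflates for arbitrarily many e-folds and passes smoothly to the radiation era. Its curvature scalars are bounded and its six photon modes are always subluminal. With metric perturbations included, the solution is linearly stable, uniformly in wavelength and in time. No stable magnetic universe of this kind exists with fewer than three fields.
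\end{abstract}

\section{Introduction}

Nonlinear electrodynamics (NED) coupled to general relativity offers a way to obtain inflation without a scalar field \cite{Novello,Kruglov15}. Kruglov \cite{Kruglov20} studied rational NED (RNED), ${\cal L}=-\F/(1+2\beta\F)$, with an averaged stochastic magnetic field. He found a universe with finite curvature scalars that leaves de Sitter spacetime, inflates for about $63$ e-folds and ends in the radiation era.

The difficulty with this scenario is stability. In RNED the squared sound speed is negative throughout inflation \cite{Kruglov15}, and other models have similar defects \cite{Salcedo,Kruglov24}. Russo and Townsend \cite{Russo}, using the causality conditions of \cite{Schellstede}, proved that every causal NED of one field with zero vacuum energy obeys the strong energy condition. Such a theory cannot drive inflation.

Three orthogonal vector fields give isotropy without averaging \cite{Triad}, and stable inflation is possible if gauge invariance is given up \cite{Emami}. The work closest to ours is the gauge-invariant ``gaugid inflation'' of Piazza, Pirtskhalava, Rattazzi and Simon \cite{Gaugid} (see also \cite{Zoology}), a relative of elastic and solid inflation \cite{Gruzinov,Solid}. They showed that a magnetic triad can be stable and subluminal in the slow-roll regime. We take from them the triad, the classification of its modes and the idea of stabilizing it with additional invariants. Their explicit Lagrangian is singular at zero field, and its transition to the radiation era requires separate assumptions.

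In this paper we treat the whole history and prove three results.
\begin{enumerate}
\item We find the exact range of equations of state of stable and causal magnetic universes, for any number of fields and any internal symmetry. It excludes the expansion history of \cite{Kruglov20}.
\item We give an explicit Lagrangian, analytic at zero field, that leads from de Sitter spacetime to the radiation era and is stable and causal all the way. It has the least possible number of fields.
\item We bound all its linear perturbations, including those of the metric, uniformly in the wave number and in the initial and final times. No slow-roll approximation is used in this bound.
\end{enumerate}

Section 2 defines the model and gives its photon speeds. Section 3 derives the general conditions on magnetic universes. The background evolution is found in Sect.~4 and the perturbations are bounded in Sect.~5. We conclude in Sect.~6. We set $c=\hbar=1$ and $\kappa^2=8\pi G$.

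\section{A model of three-field NED}

Consider Abelian fields $({\bf E}^I,{\bf B}^I)$, $I=1,\dots,n_f$, with a smooth Lorentz-invariant Lagrangian ${\cal L}(E,B)$ that is even in $E$, as parity requires. Let $Q(\delta E,\delta B)$ be the second variation of ${\cal L}$ on a given background. We call the background \emph{admissible} if
\begin{align}
&Q(0,\delta B)<0 &&\mbox{for } \delta B\neq0 \mbox{ with all } \delta{\bf B}^I \mbox{ orthogonal to one direction},\label{i}\\
&Q(\delta E,{\bf w}\times\delta E)>0 &&\mbox{for } \delta E\ne0,\ |{\bf w}|<1.\label{ii}
\end{align}
These are the usual requirements of hyperbolicity and causality \cite{Christodoulou}. On a magnetic background $Q=K(\delta E)-M(\delta B)$, where $K$ and $M$ are quadratic forms. A plane wave with unit normal ${\bf n}$ and phase speed $c$ has $\delta B={\bf n}\times\delta E/c$, and $c^2$ is a stationary value of $M({\bf n}\times\delta E)/K(\delta E)$. Thus (\ref{i}) and (\ref{ii}) say that $K$ is positive definite and that $0<c^2\le1$ for all $2n_f$ modes in every direction.

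Now take $n_f=3$ and define the symmetric matrices
\[
{\sf F}^{IJ}=\tfrac12({\bf B}^I\cdot{\bf B}^J-{\bf E}^I\cdot{\bf E}^J),\qquad
{\sf G}^{IJ}=\tfrac12({\bf E}^I\cdot{\bf B}^J+{\bf E}^J\cdot{\bf B}^I).
\]
We write $\F=\tr{\sf F}$ and denote traceless parts by a hat. Our model is
\begin{equation}
{\cal L}=-\frac{1-(1+z)^{-\sigma}}{2\beta\sigma}
+\frac{3\beta}{2(1+z)^{2+\sigma}}\left[\frac{1-Az}{1+z}\tr\hat{\sf F}^2+C\tr{\sf G}^2\right],
\label{model}
\end{equation}
where $z=2\beta\F>-1$, $\beta>0$, and
\begin{equation}
0<\sigma<\frac14,\qquad 1+4\sigma<A<2,\qquad C>\frac{2A}{2-A}.
\label{range}
\end{equation}
An example is $\sigma=1/160$, $A=3/2$, $C=7$. The first term has the known power-law form (cf.\ \cite{Kruglov17}) and becomes the RNED Lagrangian at $\sigma=1$.

We compute the photon speeds for the wider class
\begin{equation}
{\cal L}=-U-\frac{3U_\F}{4\F}\left[(m-1)\tr\hat{\sf F}^2-\Big(\frac1\ell-1\Big)\tr\hat{\sf G}^2
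-\frac13\Big(\frac1{\ell_0}-1\Big)(\tr{\sf G})^2\right],
\label{class}
\end{equation}
where $U,m,\ell,\ell_0$ are functions of $\F$ and the subscript $\F$ denotes a derivative. Put $\mu=U_\F$ and $g=-\F U_{\F\F}/U_\F$.

The magnetic triad is $B^I_j=b\,\delta^I_j$, $E=0$. On it $\F=3b^2/2$ and $\hat{\sf F}={\sf G}=0$. Split any $3\times3$ matrix as $X=X_0+X_s+X_a$ into its pure trace, symmetric traceless and antisymmetric parts, and let $|X|^2=\tr XX^T$. To first order $\delta\hat{\sf F}=b\,\delta B_s$ and $\delta{\sf G}=b(\delta E_0+\delta E_s)$, while $\delta\F=b\tr\delta B+(|\delta B|^2-|\delta E|^2)/2$ exactly. Therefore
\begin{equation}
\begin{split}
M&=\mu\left[(1-2g)|\delta B_0|^2+m|\delta B_s|^2+|\delta B_a|^2\right],\\
K&=\mu\left[\ell_0^{-1}|\delta E_0|^2+\ell^{-1}|\delta E_s|^2+|\delta E_a|^2\right].
\end{split}
\label{MK}
\end{equation}
In terms of the displacement $\delta D=\frac12\partial K/\partial(\delta E)$ we have $\mu K=\ell_0|\delta D_0|^2+\ell|\delta D_s|^2+|\delta D_a|^2$.

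In a plane wave both $\delta B$ and $\delta D$ are transverse in the spatial index. Such matrices split into four orthogonal subspaces, on which $M$ and $K$ are diagonal. The fractions $(|X_0|^2,|X_s|^2,|X_a|^2)/|X|^2$ in these subspaces are as follows.
\begin{center}
\begin{tabular}{ll}
multiples of $P=1-{\bf nn}^T$ & $(2/3,\,1/3,\,0)$\\
multiples of $J$, where $J{\bf v}={\bf n}\times{\bf v}$ & $(0,\,0,\,1)$\\
internal index along ${\bf n}$ (helicity $\pm1$) & $(0,\,1/2,\,1/2)$\\
symmetric, transverse and traceless (helicity $\pm2$) & $(0,\,1,\,0)$
\end{tabular}
\end{center}
The curl in Maxwell's equations exchanges the first two subspaces and preserves the other two. Each $c^2$ is the product of a magnetic coefficient and the electric coefficient paired with it by the curl. The scalar, pseudoscalar, two vector and two tensor modes thus have
\begin{equation}
c_S^2=\frac{2-4g+m}{3},\quad c_P^2=\frac{2\ell_0+\ell}{3},\quad
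c_V^2=\frac{(1+m)(1+\ell)}{4},\quad c_T^2=m\ell .
\label{speeds}
\end{equation}

For the model (\ref{model}), with $u=z/(1+z)$,
\[
\mu=(1+z)^{-1-\sigma},\quad g=(1+\sigma)u,\quad m=1-u+(1+A)u^2,\quad \ell=\ell_0=\frac1{1+Cu}.
\]
Let $0<u\le1$. From (\ref{range}) we get $7/8<m\le1+Au$ and $C>A$, so $c_P^2$ and $c_T^2$ lie in $(0,1)$. For the other modes
\begin{align*}
3c_S^2&=3-(5+4\sigma)u+(1+A)u^2\\
&=(1-u)\left[3-(2+4\sigma)u\right]+(A-1-4\sigma)u^2,\\
0<c_V^2&\le1-\frac{u\,(2C-2A-ACu)}{4(1+Cu)}<1 .
\end{align*}
The first line gives $c_S^2<1$ and the second gives $c_S^2>0$. Hence \emph{the triad is admissible for every $b>0$, and all six photon speeds are strictly below the speed of light.} Since the inequalities are strict, all nearby backgrounds are admissible too.

At weak fields
\[
{\cal L}=-\F+(1+\sigma)\beta\F^2+\tfrac32\beta\left(\tr\hat{\sf F}^2+C\tr{\sf G}^2\right)+\dots
\]
So the model has the Maxwell limit, and near the origin it is a convex function of $({\sf F},{\sf G})$. It follows that \emph{every sufficiently weak background is admissible.} Indeed, (\ref{i}) holds by continuity from Maxwell theory. For (\ref{ii}), form the matrices ${\sf F}_*$ and ${\sf G}_*$ from the perturbation $(\delta E,{\bf w}\times\delta E)$ alone. Then ${\sf G}_*=0$, and $-{\sf F}_*$ is a nonzero Gram matrix. Convexity gives $Q\ge2\tr({\sf F}_*\,\partial{\cal L}/\partial{\sf F})$, which is positive because $\partial{\cal L}/\partial{\sf F}$ is negative definite.

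\section{Cosmology}

We couple the fields minimally to gravity and take the flat metric $ds^2=-dt^2+a^2d{\bf x}^2$, with $H=\dot a/a$ and $3H^2=\kappa^2\rho$. In this section $n_f$ and ${\cal L}$ are again arbitrary. In a magnetic universe $E=0$ and ${\bf B}^I\propto a^{-2}$. Let $W(B)=-{\cal L}(0,B)$, with gradient $W_B$ and Hessian form $M$. Energy conservation gives
\begin{equation}
\rho=W,\qquad \rho+p=\frac23B\cdot W_B,\qquad
\frac{dp}{d\rho}=-\frac13+\frac23\,\frac{M(B)}{B\cdot W_B}.
\label{fluid}
\end{equation}
For a stochastic field, $W$, $B\cdot W_B$ and $M(B)$ are replaced by their averages.

The triad of (\ref{class}) needs no averaging. It has $D=0$ and a homogeneous $W_B=\mu B$, so the field equations hold exactly. Its stress tensor is isotropic, with
\begin{equation}
\rho=U,\qquad \rho+p=2\mu b^2,\qquad \frac{dp}{d\rho}=\frac{1-4g}{3}.
\label{triadfluid}
\end{equation}

We now prove the following statement. \emph{Every magnetic universe made of nonzero admissible fields satisfies}
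\begin{equation}
\rho+p>0,\qquad -\frac43<\frac{dp}{d\rho}<\frac23 .
\label{window}
\end{equation}
\emph{Conversely, every smooth positive $\rho(a)$ satisfying (\ref{window}) is realized by an admissible triad.} The lower bound has a counterpart for isotropic solids, whose longitudinal and transverse speeds obey $c_\parallel^2=dp/d\rho+4c_\perp^2/3$ \cite{Bucher}. Our proof assumes no isotropy of the medium.

For a vector ${\bf v}$ put $T({\bf v})=\sum_I({\bf v}\times{\bf B}^I)\cdot({\bf v}\times\partial W/\partial{\bf B}^I)$. To second order, a rotation changes $B$ by ${\bf v}\times B+\frac12{\bf v}\times({\bf v}\times B)$. A boost creates $E={\bf v}\times B$ and changes $B$ by $-\frac12{\bf v}\times({\bf v}\times B)$. Invariance of ${\cal L}$ under the two transformations gives
\begin{equation}
M({\bf v}\times B)=K({\bf v}\times B)=T({\bf v}).
\label{ward}
\end{equation}
The mean of $T$ over unit vectors is $\frac23B\cdot W_B$.

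Let a matrix $X$ act on the spatial index of $B$, and average $M(OXO^TB)$ over rotations $O$. The result is a rotation-invariant quadratic form in $X$, so it equals
\[
M_0|X_0|^2+M_s|X_s|^2+M_a|X_a|^2 .
\]
Taking $X=1$ gives $M_0=M(B)/3$. Taking $X=J$ and using (\ref{ward}) gives $M_a=B\cdot W_B/3$. If $X$ is $J$, a helicity-2 matrix or $P$, then $OXO^TB$ is transverse to $O{\bf n}$ and is nonzero for an open set of $O$. Condition (\ref{i}) yields, respectively,
\begin{equation}
M_a>0,\qquad M_s>0,\qquad 2M_0+M_s>0 .
\label{low}
\end{equation}
Next apply (\ref{ii}) with $\delta E={\bf v}\times B$ and let ${\bf w}\to{\bf n}$. By (\ref{ward}), $M(XB)\le T({\bf v})$ for $X={\bf vn}^T-({\bf n}\cdot{\bf v})1$. Averaging the cases ${\bf v}\perp{\bf n}$ and ${\bf v}={\bf n}$, we find
\begin{equation}
M_s\le3M_a,\qquad 2M_0+M_s\le3M_a .
\label{up}
\end{equation}
Together, (\ref{low}) and (\ref{up}) give $|M(B)|<\frac32B\cdot W_B$. This inequality survives averaging over a stochastic field, and with (\ref{fluid}) it proves (\ref{window}).

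For the converse, define $U(\F)=\rho(a)$ with $\F\propto a^{-4}$, and put $\theta=1+4g$. By (\ref{triadfluid}), condition (\ref{window}) means $\mu>0$ and $0<\theta<6$. We choose $m$ such that
\[
0<m<3,\qquad \theta-3<m\le\theta .
\]
The value $m=\theta/2$ always qualifies, and $m=\theta$ qualifies for $\theta<3$. Take a smooth convex combination of the two that equals $\theta$ for $\theta\le2$ and $\theta/2$ for $\theta\ge5/2$. Set $\ell=(3-m)/(1+m)$ and $\ell_0=(3-\ell)/2$, which are both positive. Then (\ref{speeds}) gives
\[
c_S^2=1-\frac{\theta-m}{3}\in(0,1],\quad c_P^2=c_V^2=1,\quad c_T^2=1-\frac{(m-1)^2}{1+m}\in(0,1],
\]
which completes the proof. If $U$ is smooth at zero and $U=\F+O(\F^2)$, then $m-1$, $\ell-1$ and $\ell_0-1$ are smooth and vanish there. The Lagrangian (\ref{class}) then has the Maxwell limit.

For RNED, $dp/d\rho=(1-7\beta B^2)/[3(1+\beta B^2)]$, which violates (\ref{window}) when $\beta B^2\ge5/3$. Its inflation ends at $\beta B^2=1$. Thus no admissible magnetic universe, with any number of fields, reproduces more than the last $\frac14\ln\frac53\approx0.13$ e-folds of the inflation in \cite{Kruglov20}. For the first term of (\ref{model}), condition (\ref{window}) holds at all times exactly when $\sigma\le1/4$. The range of $\sigma$ in (\ref{range}) is therefore optimal up to its endpoint.

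\emph{Three fields are necessary.} For $n_f\le2$ some direction is orthogonal to all ${\bf B}^I$, so (\ref{i}) gives $M(B)>0$. Suppose that $W(0)=0$ and that (\ref{i}) holds while the field is diluted to zero. Then $W$ is strictly convex along the ray, and $\rho+3p=2(B\cdot W_B-W)>0$, so the universe decelerates. For one field this is the magnetic case of the argument in \cite{Russo}.

Two limitations are shared by all theories of this type. First, \emph{an inflating theory cannot be stable on every magnetic background.} More precisely, if $W(0)=0$ and (\ref{i}) holds for all $B$, then $\dot a$ can never grow by more than a factor $\sqrt3$.

To see this, write $B=(B_1,B_2,B_3)$, where $B_j$ collects the $j$th spatial components of all the fields. Let $B^{(j)}$ retain only $B_j$. By (\ref{i}), $W$ is convex in any pair of the $B_j$, and a rotation by $\pi$ shows that it is even in that pair. Hence $W$ does not decrease when a pair is scaled up. It follows that $0\le W(B^{(j)})\le W(B)$ and that $W(\xi B)$ is nondecreasing for $\xi\ge0$. For $\xi\ge3$, convexity gives
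\[
W(B)\le\tfrac12W(2B_1,0,B_3)+\tfrac12W(0,2B_2,B_3)\le\tfrac13\sum_jW(3B^{(j)})\le\frac3\xi\,W(\xi B).
\]
For $1\le\xi\le3$ the resulting bound follows from monotonicity. With $\xi=(a_2/a_1)^2$ it reads $a_2^2\rho_2\le3a_1^2\rho_1$, which is the claim. In particular, the model (\ref{model}) is an effective theory for weak fields and for fields near the triad, much as a solid has a finite elastic range.

Second, (\ref{window}) implies $d\ln(\rho+p)/d\ln a<1$. For the affine tangent $k^\mu$ of a null geodesic, $R_{\mu\nu}k^\mu k^\nu\propto(\rho+p)/a^2$ therefore diverges as $a\to0$. A de Sitter past of a flat admissible magnetic universe is thus always a parallelly propagated singularity of the type studied in \cite{Yoshida}. The curvature scalars, which are the criterion of regularity used in \cite{Kruglov20}, can still be bounded.

\section{Evolution of the universe}

We return to the model (\ref{model}), in which $z=3\beta b^2\propto a^{-4}$. With $H_0=\kappa/\sqrt{6\beta\sigma}$, the Friedmann equations give
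\begin{equation}
H^2=H_0^2\left[1-(1+z)^{-\sigma}\right],\qquad
\epsilon\equiv-\frac{\dot H}{H^2}=\frac{2\sigma z}{(1+z)^{1+\sigma}-(1+z)} .
\label{eps}
\end{equation}
The denominator of $\epsilon$ is strictly convex and vanishes at $z=0$. Its ratio to $z$ therefore increases strictly, from $\sigma$ to infinity. As the universe expands, $\epsilon$ rises monotonically from $0$ to $2$, and $p/\rho=-1+2\epsilon/3$ rises from $-1$ to $1/3$. The solution begins as de Sitter spacetime and ends in the radiation era.

The deceleration parameter $q=\epsilon-1$ changes sign exactly once. This graceful exit occurs at the positive root of
\[
(1+z_e)^{1+\sigma}=1+(1+2\sigma)z_e .
\]
We have $2<z_e<4$, because $2/\epsilon<6(3^{1/4}-1)<2$ at $z=2$ and $2/\epsilon>\frac54\ln5>2$ at $z=4$. The curvature scalars
\begin{gather*}
R=6H^2(2-\epsilon),\qquad R_{\mu\nu}R^{\mu\nu}=12H^4(3-3\epsilon+\epsilon^2),\\
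R_{\mu\nu\alpha\beta}R^{\mu\nu\alpha\beta}=12H^4\left[1+(1-\epsilon)^2\right]
\end{gather*}
are bounded by their de Sitter values $12H_0^2$, $36H_0^4$ and $24H_0^4$.

Any e-folding number $N_e$ is obtained by starting at $z_i=z_ee^{4N_e}$. The duration of inflation is then
\[
\Delta t=\frac1{4H_0}\int_{z_e}^{z_i}\frac{dz}{z\sqrt{1-(1+z)^{-\sigma}}}.
\]
Replacing $z$ by $1+z$ outside the root gives a lower bound, and replacing $1+z$ by $z$ inside it gives an upper bound:
\begin{equation}
\tau(1+z_i)-\tau(1+z_e)<\Delta t<\tau(z_i)-\tau(z_e),\qquad
\tau(z)=\frac{{\rm arccosh}\,z^{\sigma/2}}{2\sigma H_0}.
\end{equation}
For $\sigma=1/160$ and $N_e=63$ we get $z_e\approx3.86$ and $H_0\Delta t\approx107$. The scale $\beta$ is free in our model. For comparison, the value $\kappa/\sqrt{6\beta}\approx30\ {\rm s}^{-1}$ used in \cite{Kruglov20} would give $\Delta t\approx0.28$~s.

\section{Evolution of perturbations}

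Admissibility controls short waves. We now include the metric and allow any comoving wave number $k>0$. A prime denotes $d/dN$ with $N=\ln a$, and $y=k/(aH)$. The background obeys
\begin{equation}
\mu b^2=\frac{\epsilon H^2}{\kappa^2},\qquad \frac{\mu'}\mu=4g>0,\qquad
\frac{\epsilon'}\epsilon=2\epsilon-4+4g,\qquad \frac{y'}y=\epsilon-1 .
\label{bg}
\end{equation}
Rotations and parity split the perturbations into scalar, pseudoscalar, vector and tensor sectors \cite{Gaugid}. In terms of the variables defined below, we measure their squared amplitudes by
\begin{gather*}
\A_S=\zeta^2+(\epsilon+y^2)\R^2,\qquad \A_P=r^2+v^2,\qquad \A_V=h^2+\frac{\epsilon+y^2}{\epsilon^2}\,\Sigma^2,\\
\A_T=s^2+v^2+\begin{cases}\gamma^2+\gamma'^2,&y\le3,\\ (y^2\gamma^2+\gamma'^2)/\epsilon,&y>3.\end{cases}
\end{gather*}
\emph{There is a constant $C_*$, depending only on $\sigma$, $A$ and $C$, such that in every sector}
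\begin{equation}
\A(N_2)\le C_*\,\A(N_1)\qquad\mbox{\emph{for all} } k>0 \mbox{ \emph{and all} } N_1\le N_2 .
\label{stab}
\end{equation}

Call a function \emph{integrable} if the integral of its modulus over $N$ is bounded independently of $k$. The functions $m$, $\ell$ and $c_S^2$ are smooth and positive on $0\le u\le1$, and $u$ is monotonic. So their derivatives and logarithmic derivatives are integrable. So are $\epsilon'$ and $(\sqrt\epsilon)'$, since $\epsilon$ is monotonic and bounded. Also, $y$ is integrable on the set $y\le3$, and $1/y$ on the set $y\ge3$. The reason is that outside a fixed interval around the exit, $|\epsilon-1|\ge1/2$ and hence $dN\le2|dy|/y$.

By Gronwall's inequality it is enough to find a form $\E$, bounded above and below by positive constant multiples of $\A$, such that $\E'/\E$ is bounded above by an integrable function. We take the wave vector along $x^3$ and use real modes. The unperturbed field strengths are $F^I=\frac12b_0\,\varepsilon_{Ijk}\,dx^j\wedge dx^k$, with $b_0=a^2b$ constant.

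\medskip\noindent{\it Scalar sector.} A displacement along $x^3$ removes the perturbation of $F^I$. A change of the time coordinate then removes the shift and leaves $F^I$ unchanged. Thus
\[
ds^2=-e^{2\phi}dt^2+a^2e^{2\R}\left[(dx^1)^2+(dx^2)^2+e^{-6\zeta}(dx^3)^2\right],
\]
with $E=0$ and $\delta B=b(3\zeta P-2\R\,1)$. The pressure along $x^3$ is $p_3=(PB)\cdot W_B-W$. From (\ref{MK}) we find
\[
\delta\rho=3(\rho+p)(\zeta-\R),\qquad \delta p_3=(\rho+p)\left[3c_S^2\zeta-(1-4g)\R\right].
\]
Momentum conservation gives $(\rho+p)\phi=-\delta p_3$. The momentum constraint gives $\R'=\phi$, and the Hamiltonian constraint gives $-6\zeta'+2y^2\R=\kappa^2\delta\rho/H^2$. Hence
\begin{equation}
\R'=(1-4g)\R-3c_S^2\zeta,\qquad \zeta'=-\epsilon\zeta+\left(\epsilon+\tfrac13y^2\right)\R .
\label{scalar}
\end{equation}
These are also the scalar equations of a solid \cite{Solid}. With $\lambda=\epsilon/(3c_S^2)$ and $Z=\zeta-\lambda\R$ they become
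\[
\R'=(1-4g-\epsilon)\R-3c_S^2Z,\qquad Z'=\left[\tfrac13y^2+(1+m)\lambda-\lambda'\right]\R .
\]
Take $\E=Z^2+(w_1+w_2)\R^2$, where $w_1=y^2/(9c_S^2)$ and $w_2=(1+m)\lambda/(3c_S^2)$. This form is comparable to $\A_S$, and
\[
\E'=-2\lambda'Z\R+\sum_{j=1,2}\left[\frac{w_j'}{w_j}+2(1-4g-\epsilon)\right]w_j\R^2 .
\]
By (\ref{bg}), the two brackets equal $-8g$ and $-2-4g$ up to integrable terms. The first term is at most a constant times $|(\sqrt\lambda)'|\,\E$, and $(\sqrt\lambda)'$ is integrable. This proves (\ref{stab}) for scalars.

\medskip\noindent{\it Pseudoscalar sector.} The metric has no perturbation of this type. With $\delta B=b\,rJ$, $\delta D=\mu b\,vP$ and a suitable relative phase, Maxwell's equations read
\[
r'=y\ell v,\qquad v'=-4gv-yr .
\]
The form $\E=r^2+\ell v^2$ obeys $\E'=(\ell'-8g\ell)v^2$, as required.

\medskip\noindent{\it Vector sector.} For one polarization the spatial part of the metric is
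\[
a^2\left[(dx^1+\nu\,dt+h\,dx^3)^2+(dx^2)^2+(dx^3)^2\right].
\]
The other polarization follows by a rotation. A displacement along $x^1$ removes the potential $\delta A^3_2$ and a gauge transformation removes $\delta A^2_3$, which leaves the auxiliary field $\delta A^2_0$. In the orthonormal frame $\delta B^3_1=bh$ and $|E^3_2|=ab|\nu|$. Eliminating $\delta A^2_0$ amounts to minimizing $K$ over $E^2_3$. The slices are flat, so gravity contributes only through the extrinsic curvature. The quadratic Lagrangian is
\[
a^3\left[\frac{(\dot h-\partial_3\nu)^2}{4\kappa^2}+\mu b^2\left(\frac{a^2\nu^2}{1+\ell}-\frac{1+m}4h^2\right)\right].
\]
With $\Sigma=(\dot h-\partial_3\nu)/H$, its equations are
\begin{equation}
h'=\left[1+\frac{(1+\ell)y^2}{4\epsilon}\right]\Sigma,\qquad \Sigma'=-(3-\epsilon)\Sigma-\epsilon(1+m)h .
\end{equation}
Take $\E=h^2+(w_1+w_2)\Sigma^2$, now with
\[
w_1=\frac{(1+\ell)y^2}{4\epsilon^2(1+m)},\qquad w_2=\frac1{\epsilon(1+m)}.
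\]
Then $\E'=\sum_j[w_j'/w_j-2(3-\epsilon)]w_j\Sigma^2$. The brackets again equal $-8g$ and $-2-4g$ up to integrable terms, which proves (\ref{stab}) for vectors.

\medskip\noindent{\it Tensor sector.} Write the spatial metric as $a^2e^\gamma$ and the comoving magnetic field as $b_0(1+s)$, with $\gamma$ and $s$ symmetric, transverse and traceless. In the orthonormal frame $B=b(1+s)e^{\gamma/2}$. By (\ref{MK}), the second-order change of $W$ is
\[
\mu b^2\tr\left[\tfrac12s\gamma+\tfrac18\gamma^2+\tfrac12m\left(s+\tfrac12\gamma\right)^2\right].
\]
Faraday's law gives $|E|=ab|\dot s|/k$. Put $\chi=\gamma+2s$. For each polarization the quadratic Lagrangian is
\[
a^3\left[\frac{\dot\gamma^2-k^2\gamma^2/a^2}{8\kappa^2}+\frac{\mu b^2}2\left(\frac{a^2\dot s^2}{\ell k^2}-\frac{1+m}4\chi^2+s^2\right)\right].
\]
Defining $v$ by $s'=y\ell v$, we obtain
\begin{equation}
\begin{split}
\gamma''&=-(3-\epsilon)\gamma'-y^2\gamma-\epsilon(1+m)\chi,\\
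v'&=-4gv-y\left[\tfrac12(1+m)\chi-s\right].
\end{split}
\label{tensor}
\end{equation}
The potential energy is indefinite for long waves, so we use a different form in each range of $y$.

For $y\le3$ let $f=3-\epsilon\in(1,3)$ and
\[
\E=s^2+v^2+(\gamma'+f\chi)^2+\gamma'^2+2\epsilon(1+m)\chi^2 .
\]
This form is comparable to $\A_T$. From (\ref{tensor}) and $\chi'=\gamma'+2y\ell v$ we get
\[
\E'=-8gv^2-2f\gamma'^2-2f\epsilon(1+m)\chi^2+O\left(y+|\epsilon'|+|m'|\right)\E ,
\]
where the last coefficient is integrable.

For $y\ge3$ let $\Gamma=\gamma'+\gamma$ and
\[
\E=\frac{\Gamma^2+y^2\gamma^2}{4\epsilon}+\ell v^2+\frac{1+m}4\chi^2-s^2 .
\]
This form is comparable to $\A_T$ because
\[
\frac{1+m}4\chi^2-s^2=m\Big(s+\frac{1+m}{2m}\gamma\Big)^2-\frac{1+m}{4m}\gamma^2,\qquad
\frac{1+m}{4m}<\frac{15}{28}<\frac{y^2}{8\epsilon}.
\]
Equations (\ref{bg}) and (\ref{tensor}) give
\[
\E'=-\frac g\epsilon(\Gamma^2+y^2\gamma^2)-8g\ell v^2+\ell'v^2+\frac{m'}4\chi^2
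+\frac{2-\epsilon}{2\epsilon}\Gamma\gamma-\frac{1+m}2\chi\gamma .
\]
The last two terms are $O(\E/y)$. So $\E'/\E$ is again bounded above by an integrable function.

Finally, $y$ has a single minimum, so a mode crosses $y=3$ at most twice. At the first crossing $\A_T$ grows by at most a factor $2$, since $\epsilon<2$. At the second it grows by at most a factor $9$, since $\epsilon\ge1$ there. This completes the proof of (\ref{stab}).

\medskip
We add one estimate that, unlike the results above, uses the slow-roll approximation. For the system (\ref{scalar}), Ref.~\cite{Solid} gives the leading-order tilt $n_s-1=2\epsilon c_S^2-\epsilon'/\epsilon-5c_S'/c_S$. For $z\gg1$ this becomes
\[
n_s\approx1-4\sigma-2\epsilon(1-c_S^2),\qquad \epsilon\approx\frac{2\sigma}{z^\sigma-1},\qquad c_S^2\approx\frac{A-1-4\sigma}3 .
\]
With $\sigma=1/160$ and $A=3/2$, modes that leave the horizon $60$ e-folds before the exit have $n_s\approx0.969$. The Planck value is $0.9649\pm0.0042$ \cite{Planck}. The observed amplitudes and the tensor-to-scalar ratio depend on how the triad passes its energy to ordinary matter. We have not modelled that process and do not claim a full fit to the data.

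\section{Conclusion}

An expansion history can be realized by a stable and causal magnetic universe exactly when $\rho+p>0$ and $-4/3<dp/d\rho<2/3$. Inflation with zero vacuum energy requires at least three fields. The inflation of RNED lies outside this range, so adding fields cannot repair it.

The three-field model (\ref{model}) has the properties sought in \cite{Kruglov20}: a de Sitter beginning, bounded curvature scalars, enough e-folds and a graceful exit to the radiation era. They hold for an exact solution with no averaging. Its photons are subluminal at all times, and its linear perturbations obey the uniform bound (\ref{stab}). The finite range of stable backgrounds and the parallelly propagated singularity in the past are unavoidable in this class of theories. Our analysis is classical and linear, and it leaves nonlinear stability, quantum corrections and reheating open.

\end{document}
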